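\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment*{proof}{\noindent\textit{Proof}:~}{\hfill$\Box$\vskip 2mm}

\def\spn#1{\langle #1\rangle}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\Y{\mathcal Y}

\begin{document}
\title{\Large\textbf{Moufang Loops of Exponent Four Are Locally Finite}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q$ be a finitely generated Moufang loop satisfying $x^4=1$. Then $Q$ is
finite. This extends Sanov's theorem from groups to Moufang loops and settles
the exponent $4$ case of a conjecture of Grishkov. The proof takes place in
the group with triality generated by the Bol reflections of $Q$. Its main step
is to construct, in a suitable counterexample, involutions whose associated
automorphisms form a strong sandwich set.
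\end{abstract}

\section{Introduction}

\noindent Our argument moves back and forth between loops and groups, so we
first recall what is needed from both sides. Fuller accounts can be found in
\cite{Bruck}, \cite{HallNagy} and \cite{Hall}.

A \emph{Moufang loop} is a loop satisfying $(xy)(zx)=(x(yz))x$. By
\emph{Moufang's theorem}, three elements with $(xy)z=x(yz)$ generate a group,
and in particular so do any two elements. A loop has \emph{exponent $n$} if it
satisfies $x^n=1$, and it is \emph{locally finite} if its finitely generated
subloops are finite. Maps act on the right. We write $x^y=y^{-1}xy$ and
$[x,y]=x^{-1}x^y$, both in groups and in Moufang loops.

Sanov \cite{Sanov} proved in 1940 that groups of exponent $4$ are locally
finite. Moufang loops of exponent $2$ are abelian groups, and exponent $3$ was
treated by Bruck \cite{Bruck} and Nagy \cite{Nagy}. The \emph{restricted}
Burnside problem, which concerns only loops already known to be finite, was
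solved for primes $p>3$ by Grishkov \cite{Grishkov} in exponent $p$, and by
Grishkov, Sabinina and Zelmanov \cite{GSZ} in exponent $p^n$. At the Loops '11
conference Grishkov conjectured that finitely generated Moufang loops of
exponent $4$ or $6$ are finite \cite{Problems}. We prove the conjecture for
exponent $4$ (Theorem \ref{Th:Main}). Exponent $6$ is not considered here.

Besides Sanov's theorem we use one substantial result on groups. A subset $\X$
of a group is a \emph{strong sandwich set} if, for all $a,b,c\in\X$ and
$f,g\in\spn{\X}$, the groups $\spn{a,b^g}$ and $\spn{a,b^f,c^g}$ are nilpotent
of class at most $2$ and $3$, respectively. Hadjievangelou and Traustason
\cite[Theorem 1.1]{HT} proved that \emph{a finite strong sandwich set
generates a nilpotent group}. We also use two standard facts. Every group has
a largest locally finite normal subgroup, which contains all locally finite
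subnormal subgroups. And, by Schur's theorem, a centre-by-finite group
generated by finitely many involutions is finite.

We pass to the geometry. The \emph{$3$-net} of a Moufang loop $Q$ has three
classes of lines, each labelled by $Q$. Its points are the triples consisting
of a $1$-line $x$, a $2$-line $y$ and a $3$-line $z$ with $xy=z^{-1}$. This
condition is invariant under cyclic shifts, and we read class indices modulo
$3$. The \emph{Bol reflection} $\sigma_i(a)$, whose axis is the $i$-line $a$,
sends the $i$-line $x$ to the $i$-line $ax^{-1}a$ and interchanges the
$(i+1)$-line $x$ with the $(i+2)$-line $(ax)^{-1}$. It is a collineation, by
the Moufang identity.

Let $D_i=\{\sigma_i(a):a\in Q\}$, $D=D_1\cup D_2\cup D_3$ and
$\Gamma=\spn{D}$. The group $\Gamma$ acts on $D$ by conjugation exactly as it
acts on the axes, so an element fixes a line if and only if it commutes with
the corresponding reflection. If $d,e,f$ are the three reflections through a
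point, then $d^e=f$ and $de=ef=fd$. Put $\sigma_i=\sigma_i(1)$ and
$S=\spn{\sigma_1,\sigma_2,\sigma_3}\cong S_3$, and let $G$ be the subgroup of
$\Gamma$ preserving each class. Then $\Gamma=GS$, and $(G,S)$ is a \emph{group
with triality} \cite{Doro}, \cite{HallNagy}. On each class $G$ induces the
multiplication group of $Q$. The orbits of a normal subgroup of $G$ on a class
are therefore the cosets of a normal subloop.

For a subloop $H$, let $\Gamma_H$ be generated by the reflections
$\sigma_i(a)$ with $a\in H$. The kernel of its action on the lines of $H$ is
central in $\Gamma_H$. Hence $\Gamma_H$ is finite whenever $H$ is.

An element of $G$ centralizing $S$ acts on all three classes by one and the
same automorphism of $Q$ \cite[Theorem 10.2]{BarlStram}, and we simply call it
an \emph{automorphism}. Nagy and Vojt\v{e}chovsk\'y \cite{NV} used this
description of automorphisms as a centralizer to determine the automorphism
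groups of Paige loops. We use it to recognize certain commutators in $G$ as
automorphisms, so that their fixed points form subloops.

The plan is as follows. In a counterexample we may assume that $G$ has no
nontrivial locally finite normal subgroup. The automorphisms that we meet are
then trivial as soon as they fix all squares. This allows us to find
\emph{degenerate} involutions, which play the part of the absolute zero
divisors of alternative rings \cite{ZSSS}. Pairs of degenerate involutions
define automorphisms forming a strong sandwich set, and a locally finite
normal subgroup results after all. Reaching a contradiction through sandwiches
is an idea of Kostrikin \cite{Kostrikin}.

\section{The Translations}

\noindent In this section $Q$ is an arbitrary Moufang loop. For $a\in Q$ the
\emph{translation} $a_i=\sigma_i\sigma_i(a)$ acts on the $i$-lines,
$(i+1)$-lines and $(i+2)$-lines by
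\[
 x\mapsto axa,\qquad x\mapsto a^{-1}x,\qquad x\mapsto xa^{-1},
\]
respectively. A subscript $1$, $2$ or $3$ on an element of $Q$ always has this
meaning. The translations $a_1,a_2,a_3$ commute and have product $1$.
Conjugation by $\sigma_i$ inverts $a_i$ and interchanges $a_{i+1}$ with
$a_{i+2}^{-1}$. The elements of order $3$ in $S$ shift all indices cyclically.
For $t_i(z)=z_{i+1}^{-1}z_{i+2}$ we have $a_i^{t_i(z)}=(a^z)_i$.

Let $P=C_G(\sigma_3)$. For $g\in P$ we write $x^g$ for the image of the
$3$-line $x$. In this way $P$ induces the inner mapping group of $Q$. We have
$(x^g)_3=(x_3)^g$, so $g$ preserves powers and products of the form $xyx$. The
element $t(z)=t_3(z)$ lies in $P$ and acts by $x\mapsto x^z$. If $z^2=1$ then
$t(z)=z_3$. The \emph{companion} $\kappa(g)$ of $g\in P$ is the image of the
$1$-line $1$. As $g$ sends the $1$-line $x$ to $x^g\kappa(g)$, we have
\[
 \kappa(gg')=\kappa(g)^{g'}\kappa(g').
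\]
Moreover $\kappa(t(z))=z^{-3}$, and $g$ is an automorphism if and only if
$\kappa(g)=1$.

Put $\theta_i(a,b)=[a_{i+1},b_{i+2}^{-1}]$ and $\theta=\theta_3$. Since
$a_3^{-1}$ sends the $2$-lines $1,b$ to $a,ba$, we have
$a_3b_2a_3^{-1}=a_2^{-1}(ba)_2$. This yields the familiar relation
\begin{equation}\label{Eq:Prod}
 (ba)_i=\theta_{i+1}(a,b)\,b_ia_i .
\end{equation}
In particular, if $\theta(a,b)$ fixes the $3$-line $z$, then
$(ba)^{-1}z=a^{-1}(b^{-1}z)$ and $\spn{a,b,z}$ is a group.

\begin{lemma}\label{Lm:Theta}
Let $H$ be a subgroup of $Q$, let $H_i=\spn{h_i:h\in H}$, and let
$a,b,c\in H$.
\begin{enumerate}
\item[(i)] $\theta_i(a,b)\in H_{i+1}\cap H_{i+2}$. It fixes the $i$-lines of
$H$, and acts on the $(i+1)$-lines and $(i+2)$-lines of $H$ by
$x\mapsto x[a,b]$ and $x\mapsto[a,b]^{-1}x$. Thus it centralizes $H_i$, and if
$[a,b]=1$ it is an automorphism centralizing $\Gamma_H$.
\item[(ii)] $S$ permutes the three elements $\theta_i(a,b)$ as it permutes the
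classes. Also $\theta_i(b,a)=\theta_i(a,b)^{-1}$ and
$\theta_{i+1}(a,b)=\theta_i(a,b)[a,b]_{i+2}$.
\item[(iii)] $\theta_i(ab,c)=\theta_i(a,c)^{b_{i+1}}\theta_i(b,c)$, and
\[
 \theta_i(a,b)^{c_{i+1}}=\theta_i(a^c,b^c),\qquad
 [\theta_i(a,b),c_{i+1}]=\theta_i([a,b],c).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each $H_i$ is generated by the products of two reflections in $i$-lines of
$H$, so it is normal in $\Gamma_H\cap G$. The rest of (i) is a direct
computation in the group $H$.

By (i), $\theta(a,b)=\theta(a,b)^{\sigma_3}=[a_2^{-1},b_1]=\theta(b,a)^{-1}$.
Similarly $\theta_1(a,b)^{\sigma_3}=\theta_2(b,a)^{-1}=\theta_2(a,b)$. Hence
$\theta_1(a,b)^{-1}\theta_2(a,b)=\sigma_3([a,b]^{-1})\sigma_3=[a,b]_3$.
Shifting indices gives (ii).

An element $g\in H_1$ acts on the $2$-lines of $H$ by $x\mapsto\pi(g)^{-1}x$,
and $g'\in H_2$ acts on the $1$-lines of $H$ by $x\mapsto x\pi'(g')$. Here
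$\pi,\pi'$ are homomorphisms onto $H$ with $\pi(h_1)=\pi'(h_2^{-1})=h$. The
kernel of $\pi$ centralizes $H_2$, and the kernel of $\pi'$ centralizes $H_1$.
Therefore $[g,g']=\theta(\pi(g),\pi'(g'))$. Part (iii) follows on taking for
$(g,g')$ the pairs $(a_1b_1,c_2^{-1})$, $(a_1^{c_1},(b_2^{-1})^{c_1})$ and
$(c_1,\theta(a,b))$.
\end{proof}

We call $a$ and $b$ \emph{related}, and write $a\sim b$, if $\theta(a,b)=1$.
Equivalently, every $a_i$ commutes with every $b_j$. The following facts will
be used without comment.
\begin{itemize}
\item $Z(y)=\{x\in Q:x\sim y\}$ is a subloop, by (\ref{Eq:Prod}).
\item If $a\sim b$, then $ab=ba$, and for every $z$ the subloop $\spn{a,b,z}$
is a group and $\theta_i(a,bz)=\theta_i(a,z)$.
\item $a\sim b$ if and only if $b_ia_i$ is a translation $c_i$. Indeed, the
image of the $(i+1)$-line $1$ forces $c=ba$, and (\ref{Eq:Prod}) applies.
Consequently $P$ preserves $\sim$, as well as products of related elements.
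\end{itemize}

From $\sigma_i(z)=\sigma_iz_i$ and the definition of $\theta$ we get
\begin{equation}\label{Eq:Conj}
 y_3^{\sigma_1(z)}=y_2^{-1}\theta(y,z),\qquad
 y_3^{\sigma_2(z)}=\theta(y,z^{-1})^{-1}y_1^{-1}.
\end{equation}
If $y^2=1$, conjugating $y_3$ first by $z_1^{-1}$ and then by $z_2^{-1}$ gives
\begin{equation}\label{Eq:Same}
 y_3^{\sigma_3(z)}=y_3\,\theta_1(y,z^{-1})\,\theta_2(y,z).
\end{equation}
Define
\[
 M_i(y)=\spn{y_1,\ y_2,\ \theta_i(y,z):z\in Q},\qquad M(y)=M_3(y).
\]
By (\ref{Eq:Conj}), $M(y)$ is generated by $y_3$ and the $y_3^d$ with
$d\in D_1$, and equally by $y_3$ and the $y_3^e$ with $e\in D_2$. Thus
$M(y)^g=M(y^g)$ for $g\in P$. Let $C(y)$ be the centralizer of
$M_1(y)\cup M_2(y)$ in $P$. It consists of those $u\in P$ that commute with
$y_1^f$ and $y_2^f$ for all $f\in D_3$.

We write $x\perp y$ if $x\sim y^z$ for all $z\in Q$. Applying $t(z^{-1})$
shows that $\perp$ is symmetric.

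\begin{lemma}\label{Lm:Coset}
Let $y\in Q$.
\begin{enumerate}
\item[(i)] If $x\in Z(y)$, then $x_3$ centralizes $M(y)$ and $x_1$ normalizes
it. In particular every $\theta(y,z)$ fixes $x$. Further, $x_1$ centralizes
$M(y)$ if and only if $x\perp y$, and then every $x_i$ centralizes every
$M_j(y)$.
\item[(ii)] If $p,q\in Z(y)$, then $\theta(p,q)\in C(y)$.
\item[(iii)] If $u\in C(y)$, then $z^{-1}z^u\in Z(y)$ for all $z\in Q$.
\item[(iv)] If $u\in C(y)$ commutes with $h_3$, then $u^{h_1}\in C(y^h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma \ref{Lm:Theta}, applied to the group $\spn{x,y,z}$, shows that
$\theta(y,z)$ commutes with $x_3$, that $\theta(y,z)^{x_1}=\theta(y,z^x)$, and
that $[\theta(y,z),x_1]=\theta([y,z],x)$. The last assertion follows on
conjugating by $S$.

(ii) For $i=1,2$, the element $\theta(p,q)$ lies in $\spn{x_i:x\in Z(y)}$,
which centralizes $M_i(y)$ by (i).

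(iii) Put $f=\sigma_3(z)$. The element $\tau=ff^u=(u^f)^{-1}u$ commutes with
$y_1$, and sends the $1$-line $1$ to $v=(z^u)^{-1}z$. Hence
$y_1=y_1^\tau=\sigma_1(v)\sigma_1(y)^\tau$. So
$v_1y_1=\sigma_1\sigma_1(y)^\tau$ is a translation, and $v\sim y$.

(iv) As $u$ fixes $h$, we have $u^{h_1}\in P$. Since $t_1(h)=h_3^2h_1$ and
$t_2(h)=h_3^{-1}h_1$, we have $u^{h_1}=u^{t_i(h)}$ for $i=1,2$. This element
commutes with $(y^h)_i^f$ for all $f\in D_3$.
\end{proof}

\begin{lemma}\label{Lm:Second}
Let $y^2=1$, and suppose that $\xi\in G$ commutes with $y_3^d$ for all
$d\in D$. Let $v$ be the image of the $2$-line $1$ under $\xi$, and let
$z\in Q$.
\begin{enumerate}
\item[(i)] $v\sim y$, and $v$ commutes with $y^z$.
\item[(ii)] $\omega(z)=[\theta_1(y,z),\xi]$ centralizes $\Gamma_{\spn{y,z}}$,
and $[\theta_2(y,z^{-1}),\xi]=\omega(z)^{-1}$.
\item[(iii)] If $r\in Z(y)$, then $\xi^{r_3}\xi^{-1}$ commutes with
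$y_3^{\sigma_1e}$ for all $e\in D_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{Eq:Conj}) and (\ref{Eq:Same}), $\xi$ centralizes $M(y)$ and
$\theta_1(y,z)\theta_2(y,z^{-1})$. We have $\xi=\xi^{\sigma_2}v_2$, and
$\xi^{\sigma_2}$ centralizes $M_1(y)$. So $v_2$ commutes with $y_1$. Thus
$v\sim y$, and $H=\spn{v,y,z}$ is a group. The element
$\theta_1(y,z)\theta_2(y,z^{-1})\theta_3(y,z)$ acts on the $2$-lines of $H$ as
conjugation by $[y,z]$. It fixes the $2$-line $1$ and commutes with $\xi$, so
it fixes the $2$-line $v$. This proves (i).

Now $\omega(z)=[\theta_1(y,z),v_2]=\theta_1([y,z],v)$ centralizes $\Gamma_H$.
As $\xi$ commutes with $\theta_1(y,z)\theta_2(y,z^{-1})$, part (ii) follows.

Let $r\in Z(y)$. Then $\theta_2(y,(zr)^{-1})=\theta_2(y,z^{-1})$, so
$\omega(zr)=\omega(z)$. This automorphism fixes $z$ and $zr$, hence also $r$,
and so it commutes with $r_3$. By Lemma \ref{Lm:Theta}, conjugation by
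$r_3^{-1}=r_1r_2$ takes $\theta_1(y,z)$ to $\theta_1(y,z^r)=\theta_1(y,zr)$.
Therefore $\xi^{r_3}$, like $\xi$, conjugates $\theta_1(y,z)$ to
$\theta_1(y,z)\omega(z)$. Both elements centralize $M(y)$. Finally
$y_3^{\sigma_1\sigma_2(z)}=y_2\theta_3(y,z^{-1})\theta_1(y,z)$, by
(\ref{Eq:Same}) with shifted indices, and (iii) follows.
\end{proof}

\section{The Degenerate Elements}

\noindent From now on $Q$ has exponent $4$. Then $\kappa(t(z))=z$, so $P$ is
transitive on $D_1$.

\begin{lemma}\label{Lm:Commute}
If $a^2=b^2=1$ and $a\perp b$, then $a^k$ commutes with $b^z$ for all
$k,z\in Q$.
\end{lemma}

\begin{proof}
We start with a general observation.
\begin{quote}
If $y^2=1$, if $\xi\in G$ commutes with $y_i^d$ for all $d\in D$, and if $e,f$
are reflections of different classes, then $[y_i^{ef},\xi]$ commutes with $e$,
$f$, $\sigma_i$ and $y_i$.
\end{quote}
Conjugating by $S$ and then by $P$, we may assume that $i=3$ and
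$\sigma_1\in\spn{e,f}$. The three reflections of $\spn{e,f}$ are then
$\sigma_1$, $\sigma_2(x)$, $\sigma_3(x^{-1})$ for some $x$, and $ef=\sigma_1d$
for one of them, $d$. By (\ref{Eq:Conj}) and (\ref{Eq:Same}),
$y_3^{ef}=y_2^d$ is a word in the $y_j$ and the $\theta_j(y,x^{\pm1})$. The
observation now follows from Lemma \ref{Lm:Second}(ii).

Let $d=\sigma_1(k)$, $e=\sigma_2(z^{-1})$, $f=d^e$ and
$E=\spn{S,e,f,a_3,b_3}$. For $j=1,2$ put $\zeta_j=[a_3^e,b_j^f]$. Since
$a\perp b$, the observation applies to $[a_3^{ef},b_j]=\zeta_j^f$ and to
$[b_j^{fe},a_3]=(\zeta_j^{-1})^e$. Thus $\zeta_j$ commutes with
$e,f,\sigma_3,a_3,\sigma_j,b_j$, that is, it centralizes $E$. As $b_3=b_1b_2$,
the commutator $[a_3^e,b_3^f]$ centralizes $E$ too. So does
$[a_3^d,b_3^e]$, which is conjugate to it in $E$ because $de=ef$.

Put $\alpha=\theta(a,k)$ and $\beta=\theta(b,z)$. Then $a_3^d=a_2\alpha$ and
$b_3^e=b_1\beta$, so $[a_3^d,b_3^e]=[\alpha,\beta]$ by Lemma
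\ref{Lm:Coset}(i). Hence $\alpha\beta$ and $\beta\alpha$ have the same
companion. Since $\alpha$ fixes $[b,z]$ and $\beta$ fixes $[a,k]$, this says
that $[a,k]$ and $[b,z]$ commute. Using $b\sim[a,k]$ and then $a\sim b^z$, we
conclude that $a^k$ and $b^z$ commute.
\end{proof}

\begin{lemma}\label{Lm:Square}
Let $x^2=1$ and $x\sim x^n$. Put $x'=[x,n]$ and $x''=[x',n]$. Then
$[x'',n]=1$, and
\[
 \theta(x,n^2)=\theta(x',n),\qquad \theta(x',n^2)=\theta(x'',n),\qquad
 x''\sim n^2 .
\]
\end{lemma}

\begin{proof}
We have $xx^nx^{n^2}x^{n^3}=(xn^{-1})^4=1$, and cyclically consecutive factors
are related. Hence all four factors are related to each other, and
$x''=xx^{n^2}$ commutes with $n$. Lemma \ref{Lm:Theta}(iii) and $x\sim x'$
give $\theta(x,n)^2=\theta(x^2,n)=1$, and then
\[
 \theta(x,n^2)=\theta(x,n)\theta(x,n)^{n_1}=\theta(x',n).
\]
The same formula applies to $x'$ and to $x''$.
\end{proof}

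Write $a\approx b$ if $M(a)$ centralizes $M(b)$. This relation is
$P$-invariant. By Lemma \ref{Lm:Coset}(i), and because the elements $t(k)$
move $\sigma_1$ to every member of $D_1$,
\begin{equation}\label{Eq:Approx}
 a\approx b\quad\text{if and only if}\quad
 a^k\perp b^k\ \text{ for all }k\in Q.
\end{equation}
If $a\approx b$, $a'\approx b$ and $a\sim a'$, then $aa'\approx b$, since
$(aa')_3=a_3a'_3$. We call $a$ \emph{degenerate} if $a^2=1$ and $a\approx a$.
In this case the $M_i(a)$ are elementary abelian $2$-groups.

Until the proof of Theorem \ref{Th:Main} we assume:
\begin{equation}\tag{H}
 \text{$Q\ne1$, and $G$ has no nontrivial locally finite normal subgroup.}
\end{equation}
Let $N$ be the subloop generated by all squares. The orbit of the $3$-line $1$
under the normal subgroup $\spn{m_3:m\in Q}$ of $G$ is a normal subloop
containing all squares. It equals $N$, because $mxm=(mx)^2x^{-1}$.

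\begin{lemma}\label{Lm:Faithful}
If $\theta(a,b)$ fixes every element of $N$, then $\theta(a,b)=1$. In
particular, this holds if $ab=ba$ and $\theta(a,b)$ fixes every square.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of the action of $G$ on the net of $Q/N$. It contains
$\theta(a,b)$, as $Q/N$ is an abelian group. Let $K'$ consist of the elements
of $K$ fixing all $3$-lines of $N$, and $K''$ of those fixing all lines of
$N$. Both are normal in $K$.

If $u\in K'$, then $\kappa(u)\in N$, so $\kappa(u^4)=\kappa(u)^4=1$ and
$u^4\in K''$. If $u\in K''$ and $x\in Q$, then $u$ is an automorphism and
$x^u=xw$ with $w\in N$, so $x^{u^4}=xw^4=x$. By Sanov's theorem, $K'/K''$ and
$K''$ are locally finite. Thus $K'$ is a locally finite subnormal subgroup of
$G$, and $K'=1$ by (H). For the last assertion, note that $\theta(a,b)$ is an
automorphism when $ab=ba$.
\end{proof}

Call $(p,q)$ a \emph{special pair} if $p^2=q^2=1$ and
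$1\ne\theta(p,q)\in C(p)\cap C(q)$.

\begin{lemma}\label{Lm:Special}
\begin{enumerate}
\item[(i)] If special pairs exist, then $\theta(p,q)$ moves a square for some
special pair $(p,q)$.
\item[(ii)] Let $(p,q)$ be special, $u=\theta(p,q)$, $m\in Q$, $r=m^2$ and
$x=r^{-1}r^u$. Then $u^2=1$, $x^2=1$, $x^r=x$, $x\sim x^m$, and
$x,x^m\in Z(p)\cap Z(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be the set of all $\theta(p,q)$ with $(p,q)$ special, and suppose
that $U$ fixes all squares. If $u=\theta(p,q)\in U$ and $r$ is a square, then
$\spn{p,q,r}$ is a group, and $u^{r_1}=\theta(p^r,q^r)\in U$ by Lemma
\ref{Lm:Coset}(iv).

Fix $u\in U$. Let $\Lambda$ be the set of $3$-lines which are sent to the
$3$-line $1$ by some $g\in G$ with $u^g\in U$. Then $1\in\Lambda$, and $u$
fixes every line in $\Lambda$. Let $g$ serve for $\ell\in\Lambda$, and let
$f\in D_3$. Then $g$ sends $\ell^f$ to the image of $1$ under $f^g\in D_3$,
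which is a square $r$. So $gr_1$ serves for $\ell^f$. It follows that
$N\subseteq\Lambda$, contrary to Lemma \ref{Lm:Faithful}.

(ii) The subloop $W=\spn{z^{-1}z^u:z\in Q}$ lies in $Z(p)\cap Z(q)$, by Lemma
\ref{Lm:Coset}(iii). For $w\in W$ we get $u\in C(w)$ by Lemma
\ref{Lm:Coset}(ii), and hence $W\subseteq Z(w)$. As $u$ commutes with $p_1$,
we have $u^2=\theta(p^2,q)=1$. If $z^u=zw$, then $z=z^{u^2}=zw^2$, because $u$
commutes with $w_1$. So $x^2=1$, and $(rx)^2=1$ gives $x^r=x$. Finally, write
$m^u=mw$. Then $x=w^mw$ and $(m^3)^u=m^3x^mw$, whence $x^m\in W$.
\end{proof}

\begin{proposition}\label{Pr:Exist}
The loop $Q$ contains a degenerate element other than $1$.
\end{proposition}

\begin{proof}
\emph{Case 1: there is a special pair $(p,q)$ with $pq=qp$.} By Lemma
\ref{Lm:Faithful}, the automorphism $u=\theta(p,q)$ moves a square $r=m^2$.
Let $x=r^{-1}r^u\ne1$. Put $y=xx^m$ if $x^m\ne x$, and $y=x$ otherwise. By
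Lemma \ref{Lm:Special}(ii), $y$ is an involution which commutes with $m$ and
is related to $p$, $q$ and $x$. Lemma \ref{Lm:Square} gives $y\sim r$.

Now $u\in C(y)$, and $u$ centralizes $S$, so $u$ centralizes every $M_i(y)$.
We may therefore apply Lemma \ref{Lm:Second}(iii) to $u^g$, $y^g$, $r^g$, for
all $g\in P$. It shows that
\[
 u^{r_3}u^{-1}=r_3^{-1}(r^u)_3=\sigma_3(r)\sigma_3(rx)
\]
commutes with $y_3^{de}$ for all $d\in D_1$, $e\in D_2$. Conjugation by $r_2$
fixes $y_3$ and turns this element into $x_3$. Hence $x_3^e$ commutes with
$y_3^d$ for all such $d,e$. Together with $x\sim y$ this gives $x\approx y$.
Applying $t(m)$ we get $x^m\approx y$. Therefore $y\approx y$.

\emph{Case 2: no special pair commutes.} We first find an involution $x$ with
$x\perp x$. If $Q$ has exponent $2$, any $x\ne1$ will do. Otherwise take a
square $p=n^2\ne1$. We may assume that $p\not\sim p^h$ for some $h$. The group
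$H=\spn{n,h}$ is a finite $2$-group. Among the $z\in H$ with $p\not\sim p^z$,
choose one as deep as possible in the lower central series of $H$, and put
$q=p^z$. Then $p\sim p^{[n,z^{\pm1}]}$, which amounts to $p\sim p^{n^z}$ and
$q\sim q^n$.

Apply Lemma \ref{Lm:Square} to $q$ and $n$, and let
$c=\theta(q',p)=\theta(q'',n)$. Since $q'',n\in Z(p)$, we have $c\in C(p)$.
Since $[q'',n]=1$, the element $c$ centralizes $\Gamma_H$. Lemma
\ref{Lm:Coset}(iv) gives $c\in C(q)\cap C(q^n)\subseteq C(q')$. Also
$q'^2=1$ and $[q',p]=\kappa(c)=1$. As we are in Case 2, $c=1$. Thus
$q',n\in Z(p)$, and $\theta(q,p)=\theta(q',n)\in C(p)$. The same argument for
$p$ and $n^z$ gives $\theta(p,q)\in C(q)$. So special pairs exist.

Changing notation, let $(p,q)$ be a special pair such that $u=\theta(p,q)$
moves a square $r=m^2$, as in Lemma \ref{Lm:Special}(i). Put $x=r^{-1}r^u$.
Then $[x,m]$ commutes with $m$, so Lemma \ref{Lm:Square} gives $[x,m]\sim r$
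and
\[
 \theta(r^u,r)=\theta(x,r)=\theta([x,m],m)\in C(r).
\]
Replacing $m$ by $m^u$ gives $\theta(r,r^u)\in C(r^u)$. But $r$ and $r^u$
commute, so $r\sim r^u$. Hence $p,q,r\in Z(x)$ and $x_3=[r_3,u]$. Shifting
indices, $x_1=[r_1,\theta_1(p,q)]$. By Lemma \ref{Lm:Coset}, $\theta_1(p,q)$
centralizes $M(x)$ and $r_1$ normalizes it. So $x_1$ centralizes $M(x)$, and
$x\perp x$.

It remains to show that an involution $x$ with $x\perp x$ is degenerate. Fix
$k\in Q$, let $b\in\{x,x^k\}$, and suppose that $x\perp b$. For $z\in Q$ put
$c=\theta(x^k,b^z)$. Then $c\in C(x)$, and $x^k$ commutes with $b^z$ by Lemma
\ref{Lm:Commute}. Both elements lie in the group $\spn{x,b^z,k}$ and in the
group $\spn{x^k,b,z}$, so $c$ commutes with all $k_i$ and $z_i$. Lemma
\ref{Lm:Coset}(iv) gives $c\in C(x^k)\cap C(b^z)$, and therefore $c=1$. We
have shown that $x\perp b$ implies $x^k\perp b$. Taking first $b=x$ and then
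$b=x^k$, we obtain $x^k\perp x^k$. Now (\ref{Eq:Approx}) applies.
\end{proof}

\begin{proposition}\label{Pr:Closure}
If $a$, $b$, $h$ are degenerate and $a\approx b$, then $a^h\approx b$.
\end{proposition}

\begin{proof}
The hypotheses are $P$-invariant, and $P$ preserves the product $a^h=hah$. By
(\ref{Eq:Approx}) it therefore suffices to prove that $a^h\perp b$. Fix
$k\in Q$.

\emph{Step 1: each $\xi_i=\theta_i(a,k^{-1})\theta_i(a,k)$ centralizes each
$M_j(b)$.} Let $f\in D_3$, $d\in D_1$ and $e=f^d$. Then $fd=de$, so
$[a_3^f,b_3^d]$ is conjugate to $[a_3^d,b_3^e]=1$. Also $a_3^f$ commutes with
$b_3$, as $a\perp b$. So $a_3^f$ centralizes $M(b)$, and by (\ref{Eq:Same}) so
does $\theta_1(a,k^{-1})\theta_2(a,k)$. The same holds for
$\theta_1(a,k)^{-1}\theta_2(a,k)=[a,k]_3$, since $[a,k]\in Z(b)$. Thus $\xi_1$
centralizes $M(b)$, and so does $\xi_3\in M(a)$. Now conjugate by $S$.

Step 1 also applies to the pairs $(a,a)$ and $(h,h)$. Hence $\xi_3\in C(a)$
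and $\eta=\theta(h,k^{-1})\theta(h,k)\in C(h)$.

\emph{Step 2: if $s=h^{\theta(a,k^{-1})}$, then $h^{\theta(a,k)}=sw$ with
$w\sim s$.} Let
\[
 x\circ_\pm y=(x(yk^{\pm1}))k^{\mp1},
\]
the image of the $3$-line $y$ under $x_3^{\sigma_1(k^{\pm1})}$. As
$t(k^{\pm1})$ moves $\sigma_1$ to $\sigma_1(k^{\pm1})$, it is an isomorphism
from $Q$ onto $(Q,\circ_\pm)$. So these two loops have the same inverses as
$Q$, and every $Z(y)$ is a subloop of both. By (\ref{Eq:Conj}),
\begin{equation}\label{Eq:Isotope}
 x\circ_\pm y=x\cdot y^{\theta(x,k^{\pm1})}\qquad\text{if $x$ is degenerate.}
\end{equation}
Put $m_\pm=a\circ_\pm h=(h\circ_\pm a)^{-1}$. As $\xi_3$ commutes with $a_2$
and $\eta$ with $h_2$, formula (\ref{Eq:Isotope}) gives
$m_+=m_-^{\xi_3}=m_-^{\eta}$. By Lemma \ref{Lm:Coset}(iii), $m_+=m_-w$ with
$w\in Z(a)\cap Z(h)$. Then $s=a(a\circ_-h)\in Z(w)$, and
$h^{\theta(a,k)}=am_+=sw$. Note that $w^2=1$.

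\emph{Step 3: $w$ commutes with $b^z$ for all $z$.} The element $\xi_2$ sends
the $2$-line $s$ to $sw$, so $\xi_2^{s_3}$ sends the $2$-line $1$ to $w$. By
Step 1, $\xi_2^{s_3}$ commutes with $(b^s)_3^d$ for all $d\in D$. By Lemma
\ref{Lm:Second}(i), $w\sim b^s$ and $w$ commutes with every $(b^s)^z$.
Equivalently, $b^s$ commutes with every $w^z$. Applying $s_3\in P$, we see
that $w\sim b$ and that $b$ commutes with every $(w^z)^s=w^{zs}$. As $z$ is
arbitrary and $\spn{w,b,z}$ is a group, the claim follows.

\emph{Step 4.} Fix $z$ and put $p=hb^zh$. Both $\theta(a,k^{\pm1})$ fix $b^z$,
so by Steps 2 and 3
\[
 p^{\theta(a,k)}=(sw)b^z(sw)=sb^zs=p^{\theta(a,k^{-1})}.
\]
Thus $a\circ_+p=a\circ_-p$. By Lemma \ref{Lm:Commute}, $a^h$ commutes with
$b^z$. Applying $h_3$, we see that $a$ commutes with $p$. So
$\delta=\theta(a,p)^{-1}$ is an automorphism, and (\ref{Eq:Prod}) gives
$a(px)=nx^\delta$ for all $x$, where $n=ap$. With $l=k^\delta$, the equality
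$a\circ_+p=a\circ_-p$ reads $(nl)k^{-1}=(nl^{-1})k$. Hence
$(nl^{-1})l^2=(nl^{-1})k^2$, and $\delta$ fixes $k^2$. Since $k$ was
arbitrary, $\delta=1$ by Lemma \ref{Lm:Faithful}. So $a\sim p$, and applying
$h_3$ once more gives $a^h\sim b^z$.
\end{proof}

\section{The Sandwiches}

\noindent We keep hypothesis (H). Let $\T$ be the set of degenerate elements,
including $1$. It is $P$-invariant, so $J=\spn{h_3:h\in\T}$ is normal in $P$.
For $a\in\T$ let $B(a)$ be the subloop generated by the orbit $a^J$. By
Proposition \ref{Pr:Closure}, $b\approx b'$ for all $b,b'\in a^J$, and hence
for all $b,b'\in B(a)$. Thus $B(a)$ is a $J$-invariant elementary abelian
subgroup contained in $\T$, and $\{b_3:b\in B(a)\}$ is an abelian normal
subgroup of $J$. Being generated by these subgroups, $J$ is a locally finite
$2$-group. Note that $[a,h]\in B(a)\cap B(h)$ for $a,h\in\T$.

For $x,y\in Q$ put
\[
 \Delta(x,y)=\theta_1(x,y)\theta_2(x,y)\theta_3(x,y).
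\]
The three factors commute and are permuted by $S$, so $\Delta(x,y)$ is an
automorphism. Also $\Delta(x,y)^X=\Delta(x^X,y^X)$ for every automorphism $X$.
For $a,b\in\T$, Lemma \ref{Lm:Theta}(ii) gives
\[
 \Delta(a,b)=\Delta(b,a)=[a,b]_3\,\theta(a,b),\qquad \Delta(a,b)^2=1 .
\]

\begin{lemma}\label{Lm:Pair}
Let $h,h'\in\T$ and $u=\theta(h,h')$.
\begin{enumerate}
\item[(i)] Each $\theta_i(h,h')$ centralizes each $M_j(b)$ with $b\in B(h)$.
\item[(ii)] The elements $z^{-1}z^u$, $z\in Q$, are related to each other and
to all elements of $B(h)$.
\item[(iii)] If $a\in\T$ and $X\in Ju$, then $a^X$ is related to all elements
of $B(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{Lm:Theta}(ii), each $\theta_i(h,h')$ lies in
$M(h)M([h,h'])$, which centralizes $M(b)$. Now conjugate by $S$.

(ii) Let $w=z^{-1}z^u$. By (i) and Lemma \ref{Lm:Coset}(iii), $w$ is related
to $B(h)$, and by symmetry to $h'$. Hence $u\in C(w)$, and Lemma
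\ref{Lm:Coset}(iii) applies again.

(iii) By (\ref{Eq:Prod}), $(h'h)_2=uh'_2h_2$. Conjugation by $\sigma_3$ gives
$(h'h)_1^{-1}=uh'_1h_1$. As $u=[h_1,h'_2]$ lies in $M(h)\cap M(h')$, we obtain
$t(h'h)=h'_1h_1h'_2h_2=h'_3h_3u$. So $X\in Jt(h'h)$, and $a^X=b^{h'h}$ for
some $b\in B(a)$. Finally $b\perp b'$ for all $b'\in B(a)$.
\end{proof}

\begin{proposition}\label{Pr:Sandwich}
The set $\X=\{\Delta(a,b):a,b\in\T\}$ is a strong sandwich set. Consequently
$J\spn{\X}$ is a locally finite $2$-group.
\end{proposition}

\begin{proof}
Let $a,b,h,h'\in\T$ and $X=\Delta(h,h')=k_3u$, where $k=[h,h']$ and
$u=\theta(h,h')$. Write $a^X=av$ and $b^X=bw$. By Lemma \ref{Lm:Pair}(iii),
$v$ is related to $B(a)$, and $w$ to $B(b)$. The element $[a,k]$ lies in
$B(a)\cap B(h)$, so it is related to $a$ and fixed by $u$. Thus
$a^X=a^u[a,k]$ and $v=(a^{-1}a^u)[a,k]$. Likewise $w=(b^{-1}b^u)[b,k]$. By
Lemma \ref{Lm:Pair}(ii), $v\sim w$. Hence $\Delta(v,b^X)=\Delta(v,wb)
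=\Delta(v,b)$.

For $c\in\T$ we have $[a,c]\sim v$. So Lemma \ref{Lm:Theta}, applied to the
group $\spn{a,v,c}$, gives $\theta_i(av,c)=\theta_i(a,c)\theta_i(v,c)$ and
$\Delta(av,c)=\Delta(a,c)\Delta(v,c)$. Taking $c=b^X$ and $c=b$, we arrive at
\begin{equation}\label{Eq:Rectangle}
 \Delta(a,b)^X=\Delta(a,b^X)\,\Delta(a,b)\,\Delta(a^X,b).
\end{equation}

We claim that all factors occurring on the right of (\ref{Eq:Rectangle}), as
$X$ ranges over $\X$, commute with each other. Two factors sharing an argument
commute by Lemma \ref{Lm:Pair}(i). This leaves $\Delta(a,b^X)$ and
$\Delta(a^Y,b)$, where $X,Y\in\X$. The automorphism
$\Delta(a,b^X)=[a,b^X]_3\theta(a,b^X)$ fixes every element related to all of
$B(a)$, and by symmetry every element related to all of $B(b^X)$. By Lemma
\ref{Lm:Pair}(iii) it fixes $a^Y$ and $b=(b^X)^X$. So it commutes with
$\Delta(a^Y,b)$, as claimed.

Thus $Z$ commutes with $Z^{XY}$ for all $X,Y,Z\in\X$. The set $\X$ contains
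$1$ and is closed under conjugation by its elements. It follows that
$\spn{X,Y}$ is a quotient of the dihedral group of order $8$, and that each of
its elements is a product of two members of $\X$. Hence the normal closure of
$Z$ in $\spn{X,Y,Z}$ is abelian. The same is true of $X$ and $Y$, so
$\spn{X,Y,Z}$ has class at most $3$ by Fitting's theorem. This proves that
$\X$ is a strong sandwich set.

By \cite{HT}, $\spn{\X}$ is locally nilpotent. It is generated by involutions,
so it is a locally finite $2$-group, and it normalizes $J$.
\end{proof}

\begin{proposition}\label{Pr:Finite}
Every finite subset $A$ of $\T$ generates a finite subloop.
\end{proposition}

\begin{proof}
Let $L=\spn{A}$ and $\Sigma=\{h_3,\ \theta(h,h'):h,h'\in A\}$. The group
$\Pi=\spn{\Sigma}$ preserves $L$, and is a finite $2$-group by Proposition
\ref{Pr:Sandwich}. Let $\Y$ be the set of all $y\in Q$ such that $y^2=1$ and
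$y\sim y^\pi$ for every $P$-conjugate $\pi$ of a member of $\Sigma$. It is
$P$-invariant, and contains $\T$ by Lemma \ref{Lm:Pair}(iii).

We show that $yy'\in\Y$ whenever $y,y'\in\Y$ are related. By $P$-invariance it
suffices to check that $x=yy'$ is related to $x^\pi$ for $\pi\in\Sigma$. If
$\pi=h_3$, then $x_3(x^\pi)_3=(x_3h_3)^2=(h^x)_3h_3$ is a translation, since
$h\sim h^x$. If $\pi=\theta(h,h')$, write $y^\pi=yw$ and $y'^\pi=y'w'$. Then
$y\sim w$ and $y'\sim w'$, and $w\sim w'$ by Lemma \ref{Lm:Pair}(ii). Applying
$y'_3$ gives $w^{y'}\sim w'$, and so
\[
 x_3(x^\pi)_3=y_3y'_3\cdot y_3w_3\cdot y'_3w'_3=(w^{y'})_3w'_3
\]
is again a translation. In both cases $x\sim x^\pi$.

Let $Y_j$ be the finite set of those $y\in\Y\cap L$ for which $y_3$ lies in
the $j$th term of the lower central series of $\Pi$, and put $L_j=\spn{Y_j}$.
Then $L_1=L$, and $L_j=1$ for large $j$. If $y\in Y_j$ and $\pi\in\Sigma$,
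then $yy^\pi\in Y_{j+1}$, because $(yy^\pi)_3=[y_3,\pi]$.

Suppose that $L_{j+1}$ is finite and normal in $L$, and work in the Moufang
loop $L/L_{j+1}$. Let $y\in Y_j$. Then $y$ is fixed by $\Sigma$. So for all
$h,h'\in A$ it commutes with $h$, and $\spn{y,h,h'}$ is a group. Therefore
$\theta(y,h)$, formed in this quotient, is an automorphism fixing all
generators, and $y\sim h$. As $Z(y)$ is a subloop, $y$ is related to every
element of the quotient, and so is central in it. Hence $L_j$ is finite and
normal in $L$. Descending induction completes the proof.
\end{proof}

We now drop hypothesis (H) and put the pieces together.

\begin{theorem}\label{Th:Main}
Every finitely generated Moufang loop of exponent $4$ is finite.
\end{theorem}

\begin{proof}
Suppose that $Q$ is a counterexample. Then $\Gamma$ is infinite, and by
(\ref{Eq:Prod}) it is generated by finitely many involutions. By Zorn's lemma
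there is a normal subgroup $R\le G$ of $\Gamma$ which is maximal subject to
$\Gamma/R$ being infinite. The orbits of $R$ on each class are the cosets of
one normal subloop $Q_0$. Let $R'$ be the kernel of the action of $\Gamma$ on
the net of $Q/Q_0$. For $g\in R'$ and $d\in D$ we have $d^g\in dR$, so $R'/R$
is central in $\Gamma/R$. If $R'\ne R$, then $\Gamma/R$ would be
centre-by-finite, hence finite. So $R'=R$, and after replacing $Q$ by $Q/Q_0$
we may assume that $R=1$. The largest locally finite normal subgroup of $G$ is
normal in $\Gamma$ and cannot have finite index, so it is trivial. Thus (H)
holds.

By Propositions \ref{Pr:Exist} and \ref{Pr:Finite}, the subloop $L=\spn{\T}$
is nontrivial and locally finite. We check that it is normal. By
(\ref{Eq:Prod}), $\Gamma_L$ is generated by $\sigma_1$ and the $\sigma_3(h)$
with $h\in\T$, and $L$ is the orbit of the $3$-line $1$ under
$G_L=\Gamma_L\cap G=\spn{h_1,h_2:h\in\T}$. For $a\in\T$ and $k\in Q$, the
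element $\theta(a,k)\in P$ has order at most $2$, permutes $\T$, and has
companion $aa^k\in L$. So it normalizes $\Gamma_L$ and preserves $L$. Hence
$L$ is also the orbit of the $3$-line $1$ under $\spn{M(a):a\in\T}$. This
group is normalized by $P$, so $L$ is invariant under all inner mappings.

The kernel of the action of $G$ on the net of $Q/L$ permutes the lines of $L$,
and so contains $G_L$ as a normal subgroup. Thus $G_L$ is a nontrivial
subnormal subgroup of $G$. It is locally finite because $L$ is. This
contradicts (H).
\end{proof}

In particular, the free $m$-generator Moufang loop of exponent $4$ is finite,
which also answers the restricted Burnside problem for this exponent. The
proof is by contradiction and gives no explicit bound. For $m\le2$ the free
loop is the Burnside group $B(m,4)$, so the first case to ask about is the
following. \emph{What is the order of the free Moufang loop of exponent $4$ on
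three generators?}

\end{document}
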